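\documentclass[a4paper,11pt]{article}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

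\title{From Capacity and Conformal Radius\\ to the Dirichlet Heat Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among simply connected plane domains of given conformal radius, the disk minimizes every convex increasing sum of reciprocal Dirichlet eigenvalues, by theorems of P\'olya \& Schiffer and Laugesen \& Morpurgo. The heat trace is not such a sum, and their work leaves open whether the disk minimizes it at all times. In this article, we solve this problem when the base point of the conformal radius lies at infinity, and we prove a time-averaged form of it for an interior base point.

Our main theorem states that a rough periodic Dirichlet wall removes no more states than the flat wall of the same capacity. This holds at almost every energy, in every dimension, and with no assumption on topology or regularity. Consequently, the spectral shift of a compact obstacle in a half-space is bounded by Weyl's term, with the volume replaced by the capacity.

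For an interior base point, we show that the disk uniquely minimizes $\sum_j(\lambda_j+s)^{-2}$ for every $s>0$, and we prove the corresponding Schwarz lemma. We fall short of the original statement, with an interior base point and a fixed time, which we neither prove nor disprove.
\end{abstract}

\noindent\textbf{Keywords:} capacity, conformal radius, heat trace, Schwarz lemma, spectral shift function

\smallskip
\noindent\textbf{MSC:} Primary: 35P15, 58J50; Secondary: 30C35, 31B15, 47A55, 60J65

\tableofcontents

\section{Introduction}

The conformal radius of a domain and the capacity of an obstacle are both defined by harmonic functions, that is, at energy zero. This article concerns the extent to which they control the Dirichlet spectrum at all other energies. For the lowest eigenvalue, the question goes back to P\'olya \& Szeg\H{o}~\cite{PS51}. For the whole spectrum, the classical tool is conformal transplantation~\cite{PS54,LM98}, which only reaches convex functions of the reciprocal eigenvalues.

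Our aim is to pass this convexity barrier. We do so in two ways, both based on sweeping out the domain by the level sets of its Green's function. The first uses plane waves to bound the spectral density on each level set, and gives a sharp inequality energy by energy (Theorem~\ref{thm:wall}). The second complexifies the sweeping parameter and gives a subharmonicity statement (Theorem~\ref{thm:disk}).

\subsection{Conformal radius and spectral sums}

Throughout, $\Delta$ is the \emph{positive} Laplacian with Dirichlet boundary conditions. We write $p^U_t$ for its heat kernel on an open set $U$, extended by zero outside $U$. If $U$ has finite volume, we write $\lambda_1(U)\le\lambda_2(U)\le\cdots$ for the eigenvalues and $Z_U(t)=\sum_j e^{-t\lambda_j(U)}$ for the heat trace.

Let $f\colon\D\to\Omega$ be a conformal map from the unit disk onto a domain of finite area, with conformal radius $|f'(0)|=1$ at the base point $f(0)$. P\'olya \& Schiffer~\cite{PS54} proved that the partial sums of $1/\lambda_j$ are smallest for the disk. Laugesen \& Morpurgo~\cite{LM98} extended this to
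\begin{equation}\label{eq:LM}
\sum_j\Phi\big(1/\lambda_j(\Omega)\big)\;\ge\;\sum_j\Phi\big(1/\lambda_j(\D)\big)
\qquad\text{for $\Phi$ convex and increasing.}
\end{equation}
Since $x\mapsto e^{-t/x}$ is convex only for $x\le t/2$, this gives
\begin{equation}\label{eq:problem}
Z_\Omega(t)\;\ge\;Z_\D(t)
\end{equation}
when $t\lambda_1(\Omega)\ge2$. We call the question of whether~\eqref{eq:problem} holds for all $t>0$ the \emph{Laugesen--Morpurgo problem}.\footnote{It should not be confused with their conjecture on the Neumann heat kernel of the ball, proven by Pascu \& Gageonea~\cite{PG11}.} It complements Luttinger's theorem that the disk maximizes the heat trace for given area~\cite{Lut73}.

For a fixed smooth $\Omega$ other than the disk, \eqref{eq:problem} also holds as $t\to0$, because $\Omega$ has the larger area. The difficulty is that the boundary may be rough at the scale $\sqrt t$, in which case the area gained competes with the perimeter gained. At that scale, the domain looks like a half-space with a rough wall, and the base point has moved to infinity. This leads to the following setting.

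Let $d\ge2$, let $M=\R^{d-1}/\Gamma$ be a flat torus of volume $|M|$, and let $\cyl=M\times\R$, with coordinates $(x,y)$. The \emph{flat walls} are the sets $W_b=\{y\le b\}$.

\begin{definition}\label{def:wall}
A \emph{wall} is a closed set $K\subset\cyl$ such that $W_0\subset K\subset W_b$ for some $b\ge0$. Its \emph{height} is its capacity per unit area,
\begin{equation}\label{eq:height}
a(K)\coloneqq\inf_u\frac1{|M|}\int_{\{y>0\}}|\nabla u|^2 .
\end{equation}
Here, $u$ ranges over the Lipschitz functions on $\{y\ge0\}$ which are constant for large $y$ and equal to $y$ in a neighborhood of $K\cap\{y\ge0\}$.
\end{definition}

Thus $a(W_b)=b$. For walls $K_1\subset K_2$, the \emph{relative heat trace} is
\begin{equation}\label{eq:relative}
D(K_1,K_2;t)\coloneqq\int_\cyl\Big(p_t^{\cyl\setminus K_1}(q,q)-p_t^{\cyl\setminus K_2}(q,q)\Big)\dd q .
\end{equation}
Let $\Gamma^*$ be the set of $k\in\R^{d-1}$ such that $e^{\ii k\cdot x}$ is $\Gamma$-periodic. The number of states of $\cyl$ per unit length below the energy $\lambda$ is
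\begin{equation}\label{eq:n}
n(\lambda)\coloneqq\frac1\pi\sum_{k\in\Gamma^*}\big(\lambda-|k|^2\big)_+^{1/2}.
\end{equation}

\subsection{Main results: Optimality of the flat wall and of the disk}

\begin{theorem}\label{thm:wall}
For every wall $K$, there is a function $\xi_K$ such that
\[
D(W_0,K;t)=t\int_0^\infty e^{-t\lambda}\,\xi_K(\lambda)\dd\lambda,\qquad t>0,
\]
and it satisfies
\begin{equation}\label{eq:main}
0\le\xi_K(\lambda)\le a(K)\,n(\lambda)\qquad\text{for almost every $\lambda>0$.}
\end{equation}
The upper bound is attained by flat walls. In particular, $D(W_0,K;t)\le D(W_0,W_{a(K)};t)$ for all $t>0$.
\end{theorem}

The function $\xi_K$ is Krein's spectral shift function~\cite{Yaf92}: it counts the states below $\lambda$ which are removed by $K$. The theorem is proven in Section~\ref{sec:wall}.

\begin{remark}\label{rem:conformal}
Take $d=2$ and $M=\R/2\pi\Z$, and let $\Omega\subset\D$ be a simply connected domain containing $0$. The coordinate $w=e^{\ii(x+\ii y)}$ identifies $\Omega\setminus\{0\}$ with the complement of a wall $K$, and $e^{-a(K)}$ is the conformal radius of $\Omega$ at $0$ (see Remark~\ref{rem:radius}). So Theorem~\ref{thm:wall} answers the Laugesen--Morpurgo problem affirmatively for the flat metric $|\mathrm{d}w|^2/|w|^2$, which places the base point at infinity.
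\end{remark}

Letting the period grow, we obtain a Euclidean statement. Let $\HH=\R^{d-1}\times(0,\infty)$. For a compact set $A\subset\overline\HH$, put
\[
\capa(A)\coloneqq\inf_u\int_\HH|\nabla u|^2 ,
\]
where $u$ ranges over the compactly supported Lipschitz functions on $\overline\HH$ which vanish on $\partial\HH$ and equal $y$ in a neighborhood of $A$. Let $\omega_d$ be the volume of the unit ball in $\R^d$.

\begin{corollary}\label{cor:halfspace}
For every compact $A\subset\overline\HH$, there is a function $\xi_A$ such that
\[
\int_\HH\Big(p_t^\HH(q,q)-p_t^{\HH\setminus A}(q,q)\Big)\dd q=t\int_0^\infty e^{-t\lambda}\,\xi_A(\lambda)\dd\lambda,\qquad t>0,
\]
and
\[
0\le\xi_A(\lambda)\le\frac{\omega_d}{(2\pi)^d}\,\capa(A)\,\lambda^{d/2}\qquad\text{for almost every $\lambda>0$.}
\]
\end{corollary}

For an interior base point, no comparison can hold energy by energy. Indeed, the map $f(z)=z+\varepsilon z^3$ splits the double eigenvalue $\lambda_2(\D)=\lambda_3(\D)$ to first order, and raises $\lambda_3$. In this case, we prove the following.

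\begin{theorem}\label{thm:disk}
Let $f\colon\D\to\Omega$ be a conformal map onto a domain of finite area, with $|f'(0)|=1$. Then, for every $s>0$,
\begin{equation}\label{eq:disk}
\sum_j\frac1{(\lambda_j(\Omega)+s)^2}\;\ge\;\sum_j\frac1{(\lambda_j(\D)+s)^2},
\end{equation}
with equality only if $f$ is affine. More precisely, unless $f$ is affine, the function
\[
r\longmapsto\sum_j\big(r^2\lambda_j(f(r\D))+s\big)^{-2},\qquad 0<r<1,
\]
is strictly increasing, and it is convex in $\log r$. Consequently,
\begin{equation}\label{eq:averaged}
\int_0^\infty t\,\varphi(t)\,Z_\Omega(t)\dd t\;\ge\;\int_0^\infty t\,\varphi(t)\,Z_\D(t)\dd t
\end{equation}
for every completely monotone function $\varphi$.
\end{theorem}

The proof occupies Section~\ref{sec:disk}.

\begin{remark}
Inequality~\eqref{eq:LM} yields~\eqref{eq:disk} only for $s\le\lambda_1(\Omega)/2$. Theorem~\ref{thm:disk} covers all $s$, and hence averages of the heat trace over arbitrarily short times. Taking $\varphi(t)=t^{p-2}e^{-st}$ shows that the disk minimizes $\sum_j(\lambda_j+s)^{-p}$ for all $1<p\le2$ and $s>0$. The fixed-time inequality~\eqref{eq:problem} would follow from the same statement for all large $p$, which we do not prove.
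\end{remark}

\subsection{Remarks on P\'olya's conjecture and related methods}

P\'olya's conjecture bounds the number of Dirichlet eigenvalues from above in terms of volume. It was recently proven for simply connected plane domains by Tang \& Wang~\cite{TW26}, who also follow the level sets of the Green's function at a fixed energy. Theorem~\ref{thm:wall} bounds the number of states in the opposite direction, in terms of capacity, and does not use their unitary transport.

Several ingredients of our proofs have well-known ancestors. Writing a spectral shift as an integral of spectral measures along a monotone deformation is the idea of Birman \& Solomyak~\cite{BS75}. Testing boundary data against plane waves is familiar from the work of Friedlander~\cite{Fri91} and Filonov~\cite{Fil05}. For the first eigenvalue, Carroll \& Ratzkin~\cite{CR10} derived a Schwarz lemma from Hadamard's formula and the Payne--Rayner inequality~\cite{PR72}, and Proposition~\ref{prop:density} plays the role of that inequality here. Finally, Proposition~\ref{prop:pointwise} is a pointwise resolvent analogue of the monotonicity of $tZ_U(t)$, which follows from the commutator identities of Harrell \& Stubbe~\cite{HS97,HH08}.

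\section{Preliminaries}

\subsection{Relative heat traces}

By Bernstein's theorem, a function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$, and this measure is unique. Such functions form a convex cone, which is closed under finite pointwise limits and under convergent integrals over a parameter~\cite[Chapter~1]{SSV12}. We write $\phi\succeq\chi$ if $\phi-\chi$ is completely monotone. To shorten notation, put
\[
E(K_1,K_2)(t)\coloneqq\frac{D(K_1,K_2;t)}{t},\qquad
\hat n(t)\coloneqq\int_0^\infty e^{-t\lambda}n(\lambda)\dd\lambda=\frac1{t\sqrt{4\pi t}}\sum_{k\in\Gamma^*}e^{-t|k|^2}.
\]

\begin{lemma}\label{lem:relative}
Let $K_1\subset K_2\subset K_3$ be walls, and set $U_{i,L}=\{y<L\}\setminus K_i$.
\begin{enumerate}
\item For $0\le b\le b'$, we have $E(W_b,W_{b'})=(b'-b)\,\hat n$.
\item We have $E(K_1,K_3)=E(K_1,K_2)+E(K_2,K_3)<\infty$.
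\item As $L\to\infty$, the difference $Z_{U_{1,L}}(t)-Z_{U_{2,L}}(t)$ increases to $D(K_1,K_2;t)$.
\item We have $E(K_1,K_2)\succeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection, the heat kernel of $\{y>b\}$ on the diagonal is $|M|^{-1}\,t\hat n(t)\,(1-e^{-(y-b)^2/t})$. Integration gives item~1. Item~2 follows, because the integrands in~\eqref{eq:relative} are nonnegative and every wall lies between two flat ones.

For any open $U$, the ratio $p^U_t(q,q)/p^\cyl_t(q,q)$ is the probability that the Brownian bridge from $q$ to $q$ stays in $U$~\cite[Chapter~1]{Szn98}. The event that it stays in $U_{1,L}$ and meets $K_2$ increases with $L$, so item~3 follows by monotone convergence.

Let $N_{i,L}$ be the eigenvalue counting function of $U_{i,L}$. Then $N_{1,L}\ge N_{2,L}$, and
\[
\frac{Z_{U_{1,L}}(t)-Z_{U_{2,L}}(t)}t=\int_0^\infty e^{-t\lambda}\big(N_{1,L}(\lambda)-N_{2,L}(\lambda)\big)\dd\lambda .
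\]
Item~4 follows by letting $L\to\infty$.
\end{proof}

\subsection{The harmonic function of a wall}\label{sec:harmonic}

A wall is \emph{smooth} if it is the closure of an open set with smooth boundary. For a smooth wall $K$, let $v$ be the bounded continuous function which equals $y$ on $K$ and is harmonic off $K$. Expanding in Fourier series in $x$ above the wall, we find a constant $\alpha(K)$ such that $v-\alpha(K)$ and $\nabla v$ decay exponentially as $y\to\infty$. Define
\begin{equation}\label{eq:harmonic}
\hh\coloneqq y-v,\qquad\text{so that}\qquad\hh=y-\alpha(K)+o(1)\quad\text{as $y\to\infty$.}
\end{equation}
By the maximum principle, $\hh$ is positive on the unbounded component of $\cyl\setminus K$. It vanishes everywhere else.

\begin{lemma}\label{lem:height}
For every wall $K$, the height $a(K)$ is the infimum of $\alpha(K')$ over the smooth walls $K'$ whose interior contains $K$.
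\end{lemma}

\begin{proof}
Let $v$ and $\hh$ be associated to a smooth wall $K'$. By Green's formula, $\int\nabla v\cdot\nabla\hh=0$. Hence,
\[
\int_{\{y>0\}}|\nabla v|^2=\int_{\{y>0\}}\partial_yv=|M|\,\alpha(K').
\]
Suppose that the interior of $K'$ contains $K$. After cutting off $v-\alpha(K')$ at large $y$, which changes the energy arbitrarily little, $v$ is admissible in~\eqref{eq:height}. So $a(K)\le\alpha(K')$.

Conversely, let $u$ be admissible. Using a regular level set of a smooth cut-off function, choose a smooth wall $K'$ whose interior contains $K$, and such that $u=y$ on $K'\cap\{y\ge0\}$. Then $u-v$ is bounded and vanishes on $K'\cap\{y\ge0\}$, so Green's formula gives $\int\nabla(u-v)\cdot\nabla v=0$. Therefore, $\int|\nabla u|^2\ge\int|\nabla v|^2=|M|\,\alpha(K')$.
\end{proof}

\begin{remark}\label{rem:radius}
In the setting of Remark~\ref{rem:conformal}, we have $y=-\log|w|$, and $\hh$ is the Green's function with pole at $w=0$. Let $f\colon\D\to\Omega$ be conformal with $f(0)=0$. The smooth wall corresponding to $f(r\D)$ has $\alpha=-\log(r|f'(0)|)$. Every smooth wall containing $K$ has $\alpha\ge-\log|f'(0)|$, by monotonicity of Green's functions. Thus, $a(K)=-\log|f'(0)|$.
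\end{remark}

\subsection{Variation along the level sets}\label{sec:variation}

Fix a smooth wall $K$, and for $\tau>0$ consider
\[
K_\tau\coloneqq\{\hh\le\tau\},\qquad\Omega_\tau\coloneqq\{\hh>\tau\},\qquad\Sigma_\tau\coloneqq\{\hh=\tau\}.
\]
The sets $K_\tau$ are walls containing $K$. If $\tau$ is a regular value of $\hh$, then $\Sigma_\tau$ is a compact smooth hypersurface, which we equip with the measure $\mathrm{d}\omega=|\nabla\hh|\dd S$. The divergence theorem shows that
\begin{equation}\label{eq:flux}
\omega(\Sigma_\tau)=|M| .
\end{equation}

Let $\nu$ be the unit normal pointing into $\Omega_\tau$, and let $\Delta_\tau$ be the Dirichlet Laplacian on $\Omega_\tau$. The operator
\[
B\colon\operatorname{dom}\Delta_\tau=H^2\cap H^1_0(\Omega_\tau)\longrightarrow L^2(\Sigma_\tau,\omega),\qquad Bu\coloneqq\frac{\partial_\nu u}{|\nabla\hh|},
\]
is bounded in the graph norm. By elliptic regularity, $Be^{-t\Delta_\tau}$ maps $L^2(\Omega_\tau)$ boundedly into $C(\Sigma_\tau)$, so it is a Hilbert--Schmidt operator.

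\begin{definition}
The \emph{boundary spectral measure} of $\Omega_\tau$ is the locally finite measure on $\R$ given on bounded Borel sets by $\mm_\tau(I)\coloneqq\|B\,\one_I(\Delta_\tau)\|_\HS^2$.
\end{definition}

By the spectral theorem, $\|B\chi(\Delta_\tau)\|_\HS^2=\int|\chi|^2\dd\mm_\tau$ for bounded Borel functions $\chi$ which decay exponentially.

\begin{lemma}\label{lem:hadamard}
If $[\tau_0,\tau_1]\subset(0,\infty)$ consists of regular values of $\hh$, then
\[
E(K_{\tau_0},K_{\tau_1})(t)=\int_{\tau_0}^{\tau_1}\int_0^\infty e^{-t\lambda}\dd\mm_\tau(\lambda)\dd\tau .
\]
\end{lemma}

\begin{proof}
For large $L$, the sets $U_\tau=\Omega_\tau\cap\{y<L\}$ form a smooth family of bounded smooth domains. The part $\Sigma_\tau$ of the boundary moves inward with speed $1/|\nabla\hh|$, and the rest is fixed. Let $\phi_j$ be real orthonormal eigenfunctions of $U_\tau$. Hadamard's formula for the heat trace~\cite{Oza78,EI07} states that
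\begin{align*}
-\frac1t\frac{\mathrm{d}}{\mathrm{d}\tau}Z_{U_\tau}(t)
&=\sum_je^{-t\lambda_j(U_\tau)}\int_{\Sigma_\tau}\frac{(\partial_\nu\phi_j)^2}{|\nabla\hh|}\dd S\\
&=\int_{\Sigma_\tau}\int_{U_\tau}\big(\partial_\nu p^{U_\tau}_{t/2}(q,q')\big)^2\dd q'\,\frac{\mathrm{d}S(q)}{|\nabla\hh(q)|}.
\end{align*}
The kernels $p^{U_\tau}$ vanish on $\Sigma_\tau$ and increase to $p^{\Omega_\tau}$ as $L\to\infty$. Hence, their inward normal derivatives are nonnegative and increasing in $L$. By parabolic boundary regularity, they converge to those of $p^{\Omega_\tau}$. So the last expression increases to $\|Be^{-t\Delta_\tau/2}\|_\HS^2=\int e^{-t\lambda}\dd\mm_\tau$. It remains to integrate over $\tau$ and to apply monotone convergence together with item~3 of Lemma~\ref{lem:relative}.
\end{proof}

\section{Walls}\label{sec:wall}

\subsection{Plane waves and the boundary spectral measure}

For a flat wall, the boundary spectral measure is exactly $n(\lambda)\dd\lambda$. The key point is that for any other wall, it can only be larger. The reason is that a plane wave has modulus one, so by~\eqref{eq:flux} its norm on $\Sigma_\tau$ does not depend on the shape of $\Sigma_\tau$.

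\begin{proposition}\label{prop:density}
For every regular value $\tau>0$ of $\hh$, we have $\mm_\tau\ge n(\lambda)\dd\lambda$.
\end{proposition}

\begin{proof}
Fix a bounded open interval $I\subset(0,\infty)$ and $\lambda\in I$. Put $z=\lambda+\ii\varepsilon$ with $\varepsilon>0$. All limits below are taken as $\varepsilon\to0$. For each of the finitely many $k\in\Gamma^*$ with $|k|^2<\lambda$, let
\[
e_k(x,y)\coloneqq\exp(\ii k\cdot x+\ii\kappa_ky),\qquad\kappa_k\coloneqq\sqrt{z-|k|^2},\qquad\operatorname{Im}\kappa_k>0 .
\]
These functions solve $(\Delta-z)e_k=0$ and belong to $H^2(\Omega_\tau)$. Writing $\kappa_k^0=(\lambda-|k|^2)^{1/2}$, we have $\operatorname{Im}\kappa_k\sim\varepsilon/(2\kappa_k^0)$.

Outside a compact set, $\Omega_\tau$ agrees with a half-cylinder, on which the $e_k$ are mutually orthogonal. Therefore, in $L^2(\Omega_\tau)$,
\begin{equation}\label{eq:gram}
\varepsilon\,\langle e_k,e_{k'}\rangle\longrightarrow|M|\,\kappa_k^0\,\delta_{kk'} .
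\end{equation}
On the compact set $\Sigma_\tau$, we have $|e_k|\to1$ uniformly. Thus, by~\eqref{eq:flux},
\begin{equation}\label{eq:boundarynorm}
\|e_k\|^2_{L^2(\omega)}\longrightarrow|M| .
\end{equation}

Let $R=(\Delta_\tau-\bar z)^{-1}$. The function $Re_k$ vanishes on $\Sigma_\tau$, and $(\Delta-\bar z)\overline{e_k}=0$. Green's formula then gives
\[
\|e_k\|^2=\int_{\Omega_\tau}\big((\Delta-\bar z)Re_k\big)\,\overline{e_k}=\int_{\Sigma_\tau}(BRe_k)\,\overline{e_k}\dd\omega .
\]
Set $\hat e_k=e_k/\|e_k\|$. The Cauchy--Schwarz inequality, together with \eqref{eq:gram} and~\eqref{eq:boundarynorm}, yields
\begin{equation}\label{eq:onewave}
\varepsilon\,\|BR\hat e_k\|^2_{L^2(\omega)}\;\ge\;\frac{\varepsilon\,\|e_k\|^2}{\|e_k\|^2_{L^2(\omega)}}\;\longrightarrow\;\kappa_k^0 .
\end{equation}

Next, we localize in energy. Since $\lambda$ is an interior point of $I$, the operator $\one_{\R\setminus I}(\Delta_\tau)R$ is bounded from $L^2(\Omega_\tau)$ to $\operatorname{dom}\Delta_\tau$, uniformly as $\varepsilon\to0$. Hence, $BR$ differs from $Q\coloneqq B\one_I(\Delta_\tau)R$ by a uniformly bounded operator, and~\eqref{eq:onewave} implies that $\liminf\varepsilon\|Q\hat e_k\|^2\ge\kappa_k^0$. By~\eqref{eq:gram}, the Gram matrix of the $\hat e_k$ tends to the identity. Therefore, $\sum_k\|Q\hat e_k\|^2\le(1+o(1))\|Q\|_\HS^2$, and we obtain
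\[
\liminf_{\varepsilon\to0}\;\frac1\pi\int_I\frac{\varepsilon\dd\mm_\tau(\lambda')}{(\lambda'-\lambda)^2+\varepsilon^2}
=\liminf_{\varepsilon\to0}\;\frac\varepsilon\pi\,\|Q\|_\HS^2
\;\ge\;\frac1\pi\sum_{|k|^2<\lambda}\kappa_k^0=n(\lambda).
\]
By Fatou's theorem, the Poisson integral on the left converges, for almost every $\lambda\in I$, to the density of the absolutely continuous part of $\mm_\tau$. As $I$ was arbitrary and the singular part is nonnegative, the claim follows.
\end{proof}

\subsection{Integration and the proof of Theorem~\ref{thm:wall}}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Suppose first that $K$ is smooth, and write $\alpha=\alpha(K)$. By Lemma~\ref{lem:hadamard} and Proposition~\ref{prop:density}, every interval $[\tau_0,\tau_1]$ of regular values satisfies
\begin{equation}\label{eq:interval}
E(K_{\tau_0},K_{\tau_1})\succeq(\tau_1-\tau_0)\,\hat n .
\end{equation}
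The critical values of $\hh$ form a closed subset of $(0,\infty)$, and it is a null set by Sard's theorem. So, for $T>0$, there are finite unions of disjoint compact intervals of regular values in $(0,T)$ whose total length is arbitrarily close to $T$. We apply~\eqref{eq:interval} to these intervals and item~4 of Lemma~\ref{lem:relative} to the gaps between them. Adding up and passing to the limit, we find
\begin{equation}\label{eq:sweep}
E(K,K_T)\succeq T\,\hat n .
\end{equation}

Let $\delta>0$. By~\eqref{eq:harmonic}, we have $K_T\subset W_{T+\alpha+\delta}$ for large $T$. Lemma~\ref{lem:relative} and~\eqref{eq:sweep} then give
\begin{align*}
(T+\alpha+\delta)\,\hat n&=E(W_0,K)+E(K,K_T)+E(K_T,W_{T+\alpha+\delta})\\
&\succeq E(W_0,K)+T\,\hat n .
\end{align*}
Letting $\delta\to0$, we conclude that $\alpha(K)\,\hat n\succeq E(W_0,K)$.

For a general wall $K$ and any smooth wall $K'\supset K$, it follows that
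\[
\alpha(K')\,\hat n\succeq E(W_0,K')\succeq E(W_0,K).
\]
By Lemma~\ref{lem:height}, we thus have
\begin{equation}\label{eq:sandwich}
a(K)\,\hat n\;\succeq\;E(W_0,K)\;\succeq\;0 .
\end{equation}
So $E(W_0,K)$ is the Laplace transform of a positive measure. By uniqueness in Bernstein's theorem, this measure is at most $a(K)\,n(\lambda)\dd\lambda$. Its density is the asserted function $\xi_K$. The statements on flat walls follow from item~1 of Lemma~\ref{lem:relative}.
\end{proof}

\subsection{Obstacles in a half-space}

\begin{proof}[Proof of Corollary~\ref{cor:halfspace}]
Take $\Gamma=L\Z^{d-1}$, let $\Pi_L\colon\R^d\to\cyl$ be the projection, and consider the wall $K^L=W_0\cup\Pi_L(A)$. Denote the corresponding function $\hat n$ by $\hat n_L$. By convergence of Riemann sums,
\begin{equation}\label{eq:weyl}
L^{1-d}\,\hat n_L(t)\longrightarrow\frac{(4\pi t)^{-d/2}}t=\int_0^\infty e^{-t\lambda}\,\frac{\omega_d\,\lambda^{d/2}}{(2\pi)^d}\dd\lambda
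\qquad\text{as $L\to\infty$.}
\end{equation}

Let $u$ be admissible in the definition of $\capa(A)$. For large $L$, we may regard $u$ as a function on $\{y\ge0\}\subset\cyl$. Let $\chi_\delta(y)$ equal $1$ for $y\le\delta$ and $0$ for $y\ge2\delta$, and interpolate linearly. Then $u+\chi_\delta\cdot(y-u)$ is admissible in~\eqref{eq:height}. Since $|y-u|\le Cy$, its energy tends to that of $u$ as $\delta\to0$. Hence, $L^{d-1}a(K^L)\le\int_\HH|\nabla u|^2$, and~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:periodized}
\Big(\int_\HH|\nabla u|^2\Big)\,L^{1-d}\,\hat n_L\;\succeq\;E(W_0,K^L)\;\succeq\;0 .
\end{equation}

It remains to identify the limit of $D(W_0,K^L;t)$. Let $\gamma^m$ be the range of the Brownian bridge in $\R^d$ from $0$ to $(m,0)$, with generator $-\Delta$ and duration $t$. Define
\[
S_m\coloneqq\{q\in\R^d:\ q+\gamma^m\subset\HH,\ (q+\gamma^m)\cap A\ne\emptyset\}.
\]
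Lifting loops from $\cyl$ to $\R^d$, we obtain
\[
D(W_0,K^L;t)=(4\pi t)^{-d/2}\sum_{m\in L\Z^{d-1}}e^{-|m|^2/4t}\;\mathbb{E}\big[\vol\Pi_L(S_m)\big].
\]
Since $S_m\subset A-\gamma^m$, we have $\mathbb{E}[\vol S_m]\le C(1+|m|)^d$. So the terms with $m\ne0$ have sum tending to zero. Also, $\Pi_L$ is injective on $S_0$ once $L$ exceeds the diameter of $S_0$. By dominated convergence,
\[
D(W_0,K^L;t)\longrightarrow(4\pi t)^{-d/2}\,\mathbb{E}[\vol S_0]=\int_\HH\Big(p_t^\HH(q,q)-p_t^{\HH\setminus A}(q,q)\Big)\dd q .
\]
Now let $L\to\infty$ in~\eqref{eq:periodized}, use~\eqref{eq:weyl}, and take the infimum over $u$. Bernstein's theorem finishes the proof as before.
\end{proof}

\begin{remark}
In particular, $\mathbb{E}[\vol S_0]\le\capa(A)$. That is, the translations which make a Brownian loop meet $A$ without leaving $\HH$ have expected volume at most $\capa(A)$, whatever the duration of the loop.
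\end{remark}

\section{Domains with an interior base point}\label{sec:disk}

\subsection{A pointwise inequality for the resolvent}

Let $U\subset\R^2$ be a bounded smooth domain with real orthonormal Dirichlet eigenfunctions $\phi_j$. Fix $s>0$ and write
\begin{equation}\label{eq:aj}
a_j\coloneqq\frac s{\lambda_j(U)+s}\in(0,1).
\end{equation}

\begin{proposition}\label{prop:pointwise}
For every $q\in U$, we have $\;2\sum_ja_j^3\,\phi_j(q)^2\le\sum_ja_j^2\,\phi_j(q)^2$.
\end{proposition}

\begin{proof}
We may assume that $q=0$. Let $g$ be the Green's function of $\Delta+s$ with pole at $0$. It is smooth on $\overline U\setminus\{0\}$, has a logarithmic singularity, and satisfies $\nabla g(w)=O(1/|w|)$. In $L^2(U)$, we have $g=\sum_j\phi_j(0)\,\phi_j/(\lambda_j+s)$.

Consider the vector field $X(w)=g(w)\,w$, which belongs to $H^1_0(U;\R^2)$. Integration by parts gives
\begin{equation}\label{eq:virial}
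\int_Ug\,\dive X=\int_U\Big(2g^2+\tfrac12\,w\cdot\nabla(g^2)\Big)=\|g\|^2 .
\end{equation}
Since $w_i\,\delta_0=0$, we have $(\Delta+s)X_i=-2\partial_ig$ in the sense of distributions. Testing against $X_i$, summing over $i$, and using~\eqref{eq:virial}, we obtain
\[
\|\nabla X\|^2+s\|X\|^2=2\|g\|^2 .
\]
Moreover, $\|\nabla X\|^2=\|\dive X\|^2+\|\operatorname{curl}X\|^2$, because $X\in H^1_0$.

Now let $v=(\Delta+s)^{-1}g$. Substituting $g=\Delta v+sv$ into~\eqref{eq:virial} and applying the Cauchy--Schwarz inequality, we get
\begin{align*}
\|g\|^4&=\Big(\int_U\Delta v\,\dive X-s\int_U\nabla v\cdot X\Big)^2\\
&\le\big(\|\Delta v\|^2+s\|\nabla v\|^2\big)\big(\|\dive X\|^2+s\|X\|^2\big)
\;\le\;2\,\|g\|^2\big(\|\Delta v\|^2+s\|\nabla v\|^2\big).
\end{align*}
In terms of eigenfunctions, this reads
\[
\sum_j\frac{\phi_j(0)^2}{(\lambda_j+s)^2}\le2\sum_j\frac{\lambda_j\,\phi_j(0)^2}{(\lambda_j+s)^3}.
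\]
Multiplying by $s^2$ and using $\lambda_j/(\lambda_j+s)=1-a_j$ yields the assertion.
\end{proof}

\subsection{Differentiation of the trace}

Let $f$ be as in Theorem~\ref{thm:disk}. For $\zeta\in\D$, define
\[
f_\zeta(z)\coloneqq\frac{f(\zeta z)-f(0)}\zeta,\qquad f_0(z)\coloneqq f'(0)\,z,\qquad U_\zeta\coloneqq f_\zeta(\D).
\]
Then $U_0=\D$, and for $\zeta\ne0$ the set $U_\zeta$ is a bounded smooth domain congruent to $|\zeta|^{-1}f(|\zeta|\D)$. Hence, the function
\[
\mathcal Z(\zeta)\coloneqq\sum_j\Big(\frac s{\lambda_j(U_\zeta)+s}\Big)^2
\]
depends only on $|\zeta|$.

At a given $\zeta$, let $\phi_j$ and $a_j$ be as in~\eqref{eq:aj} for $U=U_\zeta$. Define a bounded holomorphic function $h$ on $U_\zeta$, and its matrix elements, by
\[
h(f_\zeta(z))\coloneqq\frac{z\,f''(\zeta z)}{f'(\zeta z)},\qquad h_{jk}\coloneqq\int_{U_\zeta}h\,\phi_j\phi_k=h_{kj}.
\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
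\sum_k|h_{jk}|^2=\int_{U_\zeta}|h|^2\phi_j^2 .
\end{equation}

\begin{lemma}\label{lem:levi}
The function $\mathcal Z$ is smooth on $\D$, and
\[
\partial_\zeta\partial_{\bar\zeta}\mathcal Z=\sum_{j,k}\ell(a_j,a_k)\,|h_{jk}|^2,\qquad
\ell(a,b)\coloneqq(a+b-2ab)(a+b-a^2-ab-b^2).
\]
\end{lemma}

\begin{proof}
Equip $H^1_0(\D)$ with the Dirichlet inner product, and define $T=T_\zeta$ by
\[
\langle Tu,v\rangle=s\int_\D|f'(\zeta z)|^2\,u\,\bar v .
\]
By conformal invariance of the Dirichlet integral, $T$ has eigenvalues $s/\lambda_j$ and orthonormal eigenvectors $\lambda_j^{-1/2}\phi_j\circ f_\zeta$, where $\lambda_j=\lambda_j(U_\zeta)$. The embedding $H^1_0(\D)\subset L^2(\D)$ lies in the Schatten class of order $4$, so $\zeta\mapsto T_\zeta$ is smooth in the Hilbert--Schmidt norm. Put $S=(1+T)^{-1}$, whose eigenvalues are $\sigma_j=1-a_j$. Then $\mathcal Z=\Tr(1-S)^2$ is smooth, and
\[
\partial_\zeta\mathcal Z=2\Tr\big((S^2-S^3)\,\partial_\zeta T\big).
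\]

In the eigenbasis, the operators $\partial_\zeta T$, $\partial_{\bar\zeta}T$, and $\partial_\zeta\partial_{\bar\zeta}T$ have matrix elements $s(\lambda_j\lambda_k)^{-1/2}$ times
\[
h_{jk},\qquad\overline{h_{jk}},\qquad\text{and}\qquad\int_{U_\zeta}|h|^2\phi_j\phi_k,
\]
respectively. Using $\partial_{\bar\zeta}S=-S(\partial_{\bar\zeta}T)S$ and $s\sigma_j/\lambda_j=a_j$, we compute
\begin{align*}
\partial_\zeta\partial_{\bar\zeta}\mathcal Z
&=2\sum_ja_j^2(1-a_j)\int_{U_\zeta}|h|^2\phi_j^2\\
&\quad+2\sum_{j,k}a_ja_k\big(\sigma_j^2+\sigma_j\sigma_k+\sigma_k^2-\sigma_j-\sigma_k\big)\,|h_{jk}|^2 .
\end{align*}
All sums converge absolutely, since $h$ is bounded and $\sum_ja_j^2<\infty$. Insert~\eqref{eq:parseval} into the first sum and symmetrize in $j$ and $k$. With $a=a_j$ and $b=a_k$, the coefficient of $|h_{jk}|^2$ becomes
\[
a^2-a^3+b^2-b^3+2ab\,(1-2a-2b+a^2+ab+b^2),
\]
which equals $\ell(a,b)$.
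\end{proof}

\subsection{Subharmonicity and the proof of Theorem~\ref{thm:disk}}

The kernel $\ell$ is negative when both eigenvalues are small compared with $s$. Proposition~\ref{prop:pointwise} shows that this loss is outweighed by the larger eigenvalues.

\begin{proposition}\label{prop:subharmonic}
For every $\zeta\in\D$, we have
\[
\partial_\zeta\partial_{\bar\zeta}\mathcal Z\;\ge\;\frac13\int_{U_\zeta}|h|^2\sum_ja_j^2\,\phi_j^2 .
\]
\end{proposition}

\begin{proof}
Combining Lemma~\ref{lem:levi}, the elementary Lemma~\ref{lem:polynomial} from the appendix, and~\eqref{eq:parseval}, we obtain
\[
\partial_\zeta\partial_{\bar\zeta}\mathcal Z\;\ge\;\frac23\int_{U_\zeta}|h|^2\sum_j\big(2a_j^2-3a_j^3\big)\phi_j^2 .
\]
By Proposition~\ref{prop:pointwise}, the inner sum is at least $\frac12\sum_ja_j^2\phi_j^2$ at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
If $f$ is affine, then $\Omega$ is a unit disk and there is nothing to prove. Otherwise, $h$ is not identically zero for any $\zeta\ne0$. Since $\mathcal Z$ is smooth and radial, Proposition~\ref{prop:subharmonic} gives
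\[
\big(r\,\mathcal Z'(r)\big)'=4r\,\partial_\zeta\partial_{\bar\zeta}\mathcal Z>0,\qquad r=|\zeta|\in(0,1).
\]
Thus, $r\mathcal Z'(r)$ increases strictly from $0$. It follows that $\mathcal Z$ is strictly increasing in $r$ and convex in $\log r$. As $\lambda_j(U_r)=r^2\lambda_j(f(r\D))$, this is the second assertion of the theorem.

By domain monotonicity, $\lambda_j(U_r)+s\ge r^2(\lambda_j(\Omega)+s)$. Hence,
\[
s^2\sum_j\frac1{(\lambda_j(\Omega)+s)^2}\;\ge\;\lim_{r\to1}r^4\mathcal Z(r)\;>\;\mathcal Z(0),
\]
which is~\eqref{eq:disk} with strict inequality. By monotone convergence, \eqref{eq:disk} also holds for $s=0$.

Finally, write $\varphi(t)=\int e^{-st}\dd\mu(s)$ with $\mu$ a positive measure on $[0,\infty)$. Then
\[
\int_0^\infty t\,\varphi(t)\,Z_\Omega(t)\dd t=\int\sum_j\frac{\mathrm{d}\mu(s)}{(\lambda_j(\Omega)+s)^2},
\]
and likewise for $\D$. This proves~\eqref{eq:averaged}.
\end{proof}

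\appendix

\section{An elementary inequality}

\begin{lemma}\label{lem:polynomial}
For all $a,b\ge0$, the kernel of Lemma~\ref{lem:levi} satisfies
\[
\ell(a,b)\;\ge\;\tfrac13\big(2a^2-3a^3\big)+\tfrac13\big(2b^2-3b^3\big).
\]
\end{lemma}

\begin{proof}
Put $\sigma=a+b$ and $P=ab$, so that $0\le P\le\sigma^2/4$. The left-hand side equals $(\sigma-2P)(\sigma-\sigma^2+P)$, and the right-hand side equals $\frac23(\sigma^2-2P)-\sigma^3+3\sigma P$. Their difference is
\[
\tfrac13\sigma^2+\big(\tfrac43-4\sigma+2\sigma^2\big)P-2P^2 .
\]
This is concave in $P$. It equals $\frac13\sigma^2$ at $P=0$, and $\frac38\sigma^2(\sigma-\frac43)^2$ at $P=\sigma^2/4$. Both values are nonnegative.
\end{proof}

\end{document}
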